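# Lower bounds on the density of states in the Coulomb gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state of localized electrons with Coulomb repulsion in a random environment, in dimensions two and three. Its density of states is expected to be strongly depleted near the Fermi level. We prove that this depletion is never a true gap. For the Efros model with Gaussian site energies of any variance, and for a class of more general laws, the density of states at distance $E$ from the Fermi level is at least $\exp(-C/E^2)$ in all large volumes. For arrays of metallic grains with random offset charges, we obtain $\exp(-C/E)$ in dimension three, which has the exponent predicted by Baranovskii, Shklovskii and Efros, and a quasi-polynomial bound in dimension two.

## 1. Introduction

Consider electrons localized on the sites of the cube $\Lambda=\{1,\dots,L\}^d$, where $d\in\{2,3\}$ and $\mathbb Z^d$ is seen as a subset of $\mathbb R^3$. The site $x$ has an occupation number $n_x\in\{0,1\}$, a random energy $\varphi_x$, and a neutralizing charge $-\nu$. The interaction is
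$$W(x,y):=\frac1{|x-y|}\quad(x\ne y),\qquad W(x,x):=0,$$
and the configuration $n$ has energy
$$H_\varphi(n):=\langle\varphi,n\rangle+\tfrac12\langle n-\nu,W(n-\nu)\rangle. \tag{1.1}$$
This is the Efros model of the Coulomb glass [6]. The chemical potential is included in $\varphi$, so the Fermi level is $0$. Our assumptions are the following.

**(H1)** $0<\nu<1$.

**(H2)** The $\varphi_x$ are i.i.d., with finite variance and density $e^{-\Theta}$, where $\Theta\in C^2(\mathbb R)$ and $\Theta''$ is bounded.

Every nondegenerate Gaussian law satisfies (H2).

Almost surely, $H_\varphi$ has a unique minimizer $n^0$. Its *single-particle energies* are
$$\varepsilon:=\varphi+W(n^0-\nu).$$
Adding or removing an electron at $x$, with all the others kept in place, costs $|\varepsilon_x|$. The *density of states* is the probability measure
$$\mathcal N_L(I):=L^{-d}\sum_{x\in\Lambda}\mathbb P(\varepsilon_x\in I),\qquad I\subset\mathbb R .$$

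Efros and Shklovskii [7] argued that stability under one-electron hops forces the density of this measure to be $O(|E|^{d-1})$ at small energies $E$. This is the *Coulomb gap*. In dimension three, Efros [6] observed that stability under many-electron moves should be far more restrictive, and he predicted a decay $\exp(-c|E|^{-1/2})$. Baranovskii, Shklovskii and Efros [1] refined the prediction to
$$\exp\big(-|E|^{-1+o(1)}\big). \tag{1.2}$$
Simulations have not reached this regime; see [10, 11] and the discussion in [8].

These arguments use necessary conditions for being a ground state, so they bound the density from above. A ground state satisfies exponentially many such conditions. Taken together, could they deplete the density faster than (1.2), or even empty an interval around the Fermi level? We know of no earlier rigorous lower bound near the Fermi level that is uniform in the volume.

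### 1.1. Absence of a hard gap

**Theorem 1.1 (The Coulomb gap is soft).** *Let $d\in\{2,3\}$ and assume (H1)–(H2). There is a constant $C$, depending only on $\nu$ and $\Theta$, such that for all $E\in(0,1]$, all $L\ge C/E$ and all Borel sets $I\subset\{w:E\le|w|\le1/E\}$,*
$$\mathcal N_L(I)\ \ge\ |I|\,\exp(-C/E^2),$$
*where $|I|$ is the Lebesgue measure of $I$. In particular, every limit point of $(\mathcal N_L)_L$ has support $\mathbb R$.*

The disorder may be arbitrarily weak. The proof needs no information on uniqueness or decay of correlations in infinite volume.

### 1.2. Grain arrays and the predicted exponent

Our second result concerns a periodic array of metallic grains [3, 14]. Let $\Omega\subset\mathbb Z^d$ be finite, let $u$ be the inverse capacitance of a grain, and set $V:=u\,\mathrm{Id}+W$ on $\mathbb R^\Omega$. The offset charges $q_x$ are i.i.d. and uniform on $[0,1]$. The ground state $n$ minimizes
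$$H_q(n):=\tfrac12\langle n-q,V(n-q)\rangle,\qquad n\in\mathbb Z^\Omega .$$
Let $g_x$ be the density of the addition energy $H_q(n+\delta_x)-H_q(n)$. It is continuous on $(0,u)$, and the removal energy has the same law; see Section 3.1.

**Theorem 1.2 (Grain arrays).** *Let $u\ge8/3$. There is a constant $C=C(u)$ such that for every finite $\Omega\subset\mathbb Z^d$, every $x\in\Omega$ and every $E\in(0,1/2]$,*
$$g_x(E)\ \ge\ \begin{cases}\exp(-C/E),& d=3,\\[2pt] \exp\big(-C\log^3(1/E)\big),& d=2.\end{cases}$$

In this model, then, the full family of stability conditions cannot produce a larger exponent than the one in (1.2). For spherical grains, $1/u$ is the radius. The assumption says that the diameter is at most three quarters of the lattice spacing.

### 1.3. Plan of the article

Section 1.4 gathers remarks on the statements and the methods. Theorem 1.1 is proved in Section 2. Section 3 collects facts about Voronoi cells and the Coulomb kernel, from which Theorem 1.2 is deduced in Section 4.

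### 1.4. Comments and open questions

*1.4.1. Sharpness.* We prove lower bounds only, and the upper bound contained in (1.2) is not addressed. For the Efros model, our exponent $2$ falls short of the predicted value $1$. In dimension two, both theorems remain far from the linear law of [7].

*1.4.2. Bounded disorder.* The proof of Theorem 1.1 uses the full support of the disorder, so it does not cover the uniform law. Some restriction is natural, since weak bounded disorder at half filling is expected to leave a checkerboard crystal with a true gap.

*1.4.3. Methods.* The difficulty is that an added electron polarizes the system at all distances. In Section 2 we control the far response by minimizing the energy over one extra integer variable, a charge spread on the scale $1/E$. We then realize this charge with actual electrons. In Section 4 we exhibit an explicit convex set of favourable environments, whose volume is a determinant.

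Several ingredients are classical. Smearing point charges over spheres goes back to Onsager [12], and Lemma 2.1 is in the spirit of Baxter's electrostatic inequalities [2]. The decomposition of the Coulomb kernel into balls is due to Fefferman and de la Llave [9]. The use of $k\le k^2$ for integers in Section 4.1 is the mechanism behind the hypermetric inequalities for cuts, whose link with Voronoi's theory of lattices is described in [5]. For earlier physical work on the hardening of the gap, see also [4].

## 2. Proof of the absence of a hard gap: Theorem 1.1

In this section, constants depend only on $\nu$ and $\Theta$. If $n$ and $n+m$ are configurations, then
$$H_\varphi(n+m)-H_\varphi(n)=\langle m,\varphi+W(n-\nu)\rangle+\tfrac12\langle m,Wm\rangle. \tag{2.1}$$
We say that $n$ is *stable at $y$* if changing $n_y$ alone does not lower the energy. This means that the single-particle energy at $y$ is nonnegative if $n_y=0$, and nonpositive if $n_y=1$.

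### 2.1. Two a priori bounds

**Lemma 2.1 (Maximum principle).** *Let $a\ge0$, and let $m\in\{-1,0,1\}^\Lambda$ satisfy $m_y(Wm)_y\le a$ for all $y$. Then $\|Wm\|_\infty\le a+15$.*

*Proof.* For $z\in\mathbb R^3$, put
$$\Phi(z):=\sum_y \frac{m_y}{\max(|z-y|,1/4)}.$$
This function is continuous and vanishes at infinity. It is subharmonic outside the spheres $\{|z-y|=1/4\}$ with $m_y=1$. Hence, if $s:=\sup\Phi$ is positive, it is attained at a point $z_0$ of one of these spheres, with centre $y$ say.

The function $h(z):=\Phi(z)-1/\max(|z-y|,1/4)$ is harmonic in $B(y,3/4)$. It satisfies $h\le s$, $h(z_0)=s-4$ and $h(y)=(Wm)_y\le a$. Harnack's inequality for $s-h$ gives
$$4\ \ge\ \frac{1-1/3}{(1+1/3)^2}\,(s-h(y))\ \ge\ \frac38(s-a).$$
Thus $\Phi\le a+11$ in all cases, and $(Wm)_{y'}=\Phi(y')-4m_{y'}\le a+15$ at every site $y'$. The same argument applies to $-m$. ∎

Write $U^0:=W(n^0-\nu)$ for the potential of the ground state.

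**Lemma 2.2 (Mean size of the potential).** *We have $\sum_{y\in\Lambda}\mathbb E|U^0_y|\le CL^d$.*

*Proof.* Spread each charge uniformly on the sphere of radius $1/2$ around its site. Newton's theorem and the positivity of the Coulomb energy give $W+2\,\mathrm{Id}\ge0$. By stability, $(n^0_y-\nu)\varepsilon_y=-|n_y^0-\nu|\,|\varepsilon_y|$. Therefore
$$\min(\nu,1-\nu)\sum_y|\varepsilon_y|\le-\langle n^0-\nu,\varphi\rangle-\langle n^0-\nu,W(n^0-\nu)\rangle\le\sum_y|\varphi_y|+2L^d .$$
It remains to write $U^0=\varepsilon-\varphi$. ∎

### 2.2. A reservoir of charges

Fix an integer $k\ge3$, set $r:=k^d$, and let $e_1$ be the first coordinate vector. Given a site $x$, define
$$G:=x+k^{d-1}\{-k,\dots,k\}^d,\qquad S_\pm:=G\pm e_1,\qquad S:=S_+\cup S_-\cup\{x\}.$$
The sets $G$, $S_+$ and $S_-$ are disjoint. Moreover $G\subset x+[-r,r]^d$ and $r\le|G|\le27r$.

Let $\sigma$ be the uniform probability measure on $G$. We define three functions on $\mathbb Z^d$:
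$$v:=W\delta_x,\qquad\psi:=W\sigma,\qquad\chi:=|v-\psi|.$$

**Lemma 2.3 (Properties of the reservoir).** *There is an absolute constant $C_0$ such that:*

1. *$\|W\mathbf 1_S\|_\infty\le C_0$ and $\|\psi\|_\infty\le C_0/r$.*
2. *$\|\chi\|_\infty\le1$ and $\|\chi\|_1\le C_0r^2$.*
3. *For every integer $t$ with $|t|\le r$, there is a function $\tau_t$ such that $h_t:=t\psi-W\tau_t$ satisfies $\|h_t\|_2\le C_0r$. If $t\ge0$, then $\tau_t$ is the indicator of a subset of $S_+$. If $t<0$, then $-\tau_t$ is the indicator of a subset of $S_-$.*

*Proof.* (1) For $i\ge2$, the $i$-th closest point of $G$ to a given site is at distance at least $ck^{d-1}i^{1/d}$. Hence
$$W\mathbf 1_G\le1+Ck^{1-d}|G|^{1-1/d}\le C.$$
The same bound holds for the translates $S_\pm$.

(2) Both $v$ and $\psi$ take values in $[0,1]$. The sites $z$ with $|z-x|\le4r$ contribute $O(r^{d-1})$ to $\|\chi\|_1$. For the other sites, expand $y\mapsto|z-y|^{-1}$ around $x$ and average over $G$.

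The terms of odd order vanish by symmetry. When $d=2$, this gives $\chi(z)\le Cr^2|z-x|^{-3}$. When $d=3$, the term of order two also vanishes, by cubic symmetry and harmonicity, so $\chi(z)\le Cr^4|z-x|^{-5}$. In both cases the sum over $|z-x|>4r$ is $O(r^{d-1})$.

(3) Splitting the sum at distance $2|y-y'|$ from $y$ gives
$$\|W\delta_y-W\delta_{y'}\|_2^2\le C|y-y'|. \tag{2.2}$$
The vectors $w_y:=W\delta_y-\psi$, $y\in G$, therefore have squared norm at most $Cr$. They also sum to zero. For a uniformly chosen subset $P\subset G$ of cardinality $|t|$, the cross terms thus have nonpositive mean, and
$$\mathbb E\Big\|\sum_{y\in P}w_y\Big\|_2^2\le C|t|r\le Cr^2 .$$
Fix a set $P$ satisfying this bound. Take $\tau_t:=\mathbf 1_{P+e_1}$ if $t\ge0$, and $\tau_t:=-\mathbf 1_{P-e_1}$ otherwise. By (2.2), the translation adds at most $C|t|$ to the norm. ∎

Suppose that $L\ge20r$. Then $G\cup S\subset\Lambda$ for at least half of the sites $x\in\Lambda$. By Lemma 2.2 and Markov's inequality in $x$, there is a constant $M$ such that at least a quarter of the sites of $\Lambda$ satisfy
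$$G\cup S\subset\Lambda\qquad\text{and}\qquad\mathbb E\sum_{y\in G\cup S}|U_y^0|\le\frac{Mr}4. \tag{2.3}$$
We fix such a site $x$, and write $F:=\Lambda\setminus S$.

### 2.3. An auxiliary minimization problem

It is enough to prove the theorem when $I$ is contained in one of the two half-lines. Define $\zeta\in\{0,1\}^S$ by $\zeta=0$ on $S_+$ and $\zeta=1$ on $S_-$. Set $\zeta_x=0$ if $I\subset(0,\infty)$, and $\zeta_x=1$ otherwise.

For a constant $K$ to be chosen, we minimize
$$J(n,t):=H_\varphi(n)+t\langle n-\nu,\psi\rangle+\frac{Kt^2}{r}$$
over $t\in\mathbb Z$ and over the configurations $n$ equal to $\zeta$ on $S$.

Let $(n,t)$ be a minimizer, with the smallest $t$ in case of a tie. It depends only on $\varphi_F:=(\varphi_y)_{y\in F}$. Almost surely, all minimizers have the same $n$. If $m$ is supported in $F$ and $n+m$ is a configuration, we set
$$s(m):=J(n+m,t)-J(n,t).$$
Thus $s(m)>0$ for $m\ne0$.

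**Lemma 2.4 (The minimizer hardly responds to $\psi$).** *For every such $m$,*
$$s(m)\ge|\langle m,\psi\rangle|-\frac{2K}r. \tag{2.4}$$
*Moreover, $K$ can be chosen, independently of $r$, $x$ and $L$, so that with probability at least $3/4$,*
$$|t|\le r\qquad\text{and}\qquad\sum_{y\in S}\big|(W(n-\nu))_y\big|\le Cr. \tag{2.5}$$

*Proof.* The two numbers
$$J(n,t\pm1)-J(n,t)=\frac Kr\pm\Big(\langle n-\nu,\psi\rangle+\frac{2Kt}r\Big) \tag{2.6}$$
are nonnegative and have sum $2K/r$. Consequently
$$0\le J(n+m,t\pm1)-J(n,t)\le s(m)\pm\langle m,\psi\rangle+\frac{2K}r,$$
which is (2.4).

We now compare $n$ with $n^0$. On $F$, the first is stable for the site energies $\varphi+t\psi$, and the second is stable for $\varphi$. Hence $m^0:=(n-n^0)\mathbf 1_F$ satisfies
$$m^0_y\,\big(t\psi+W(n-n^0)\big)_y\le0\qquad\text{for all }y.$$
By Lemma 2.3(1), it follows that $m_y^0(Wm^0)_y\le C_0(1+|t|/r)$. Lemma 2.1 then gives
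$$\|W(n-n^0)\|_\infty\le C_1(1+|t|/r), \tag{2.7}$$
where $C_1$ is absolute.

By (2.3), we have $\sum_{G\cup S}|U^0_y|\le Mr$ with probability at least $3/4$. On this event,
$$|\langle n-\nu,\psi\rangle|=|\langle\sigma,W(n-\nu)\rangle|\le M+C_1(1+|t|/r).$$
Take $K:=M+2C_1$. The nonnegativity of (2.6) yields
$$(2K-C_1)\frac{|t|}r\le K+M+C_1=2K-C_1.$$
So $|t|\le r$, and the second part of (2.5) follows from (2.7). ∎

### 2.4. Construction of a true ground state

Assume (2.5). We replace the auxiliary charge $t\sigma$ by the charges $\tau_t$, and compensate for the difference in the site energies. We also move each site energy by $\chi_y$, in the direction that favours the current occupation. That is, we set
$$n^*:=n+\tau_t,\qquad\varphi^*_y:=\varphi_y+h_t(y)+(1-2n_y)\chi_y\quad(y\in F). \tag{2.8}$$
By the choice of $\zeta$, $n^*$ is a configuration.

On $S$, we allow any values $\varphi^*_y$ for which $\varepsilon^*:=\varphi^*+W(n^*-\nu)$ satisfies
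$$\varepsilon_x^*\in I,\qquad(1-2n_y^*)\,\varepsilon^*_y\in[16,17]\quad(y\in S_+\cup S_-). \tag{2.9}$$

**Lemma 2.5 (Identification of the ground state).** *If $2K/r<E$, then $n^*$ is the unique minimizer of $H_{\varphi^*}$.*

*Proof.* Let $m$ be supported in $F$, with $n^*+m$ a configuration. Since $h_t+W\tau_t=t\psi$ and $(1-2n_y)m_y=|m_y|$, formula (2.1) gives
$$s^*(m):=H_{\varphi^*}(n^*+m)-H_{\varphi^*}(n^*)=s(m)+\sum_y\chi_y|m_y| .$$
This is positive for $m\neq0$. By (2.4) and the definition of $\chi$,
$$s^*(m)\ge|\langle m,v\rangle|-\frac{2K}r. \tag{2.10}$$
In particular $n^*$ is stable on $F$. It is stable on $S$ by (2.9).

Now let $n^*+m$ be any minimizer of $H_{\varphi^*}$. Both $n^*$ and $n^*+m$ are stable everywhere, so $m_y(Wm)_y\le0$ for all $y$. Lemma 2.1 gives $\|Wm\|_\infty\le15$. By (2.9), the single-particle energies on $S_+\cup S_-$ keep their signs, and hence $m$ vanishes there.

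Write $m=m'+m_x\delta_x$, with $m'$ supported in $F$. If $m_x\ne0$, then by (2.10),
$$H_{\varphi^*}(n^*+m)-H_{\varphi^*}(n^*)=s^*(m')+|\varepsilon_x^*|+m_x\langle m',v\rangle\ge E-\frac{2K}r>0,$$
a contradiction. So $m_x=0$, and then $m'=0$. ∎

### 2.5. The cost of the construction

*End of the proof of Theorem 1.1.* Let $k\ge3$ be the least integer with $2K/k^d<E$. Then $r\le C/E$.

By (H2), $\Theta'$ grows at most linearly, so $\Theta'(\varphi_y)$ has finite variance. Its mean is $-\int(e^{-\Theta})'=0$. We apply Markov's inequality, and Chebyshev's inequality with a union bound, using Lemma 2.3. With probability at least $3/4$,
$$\sum_{y\in F}\chi_y|\Theta'(\varphi_y)|\le Cr^2,\qquad\max_{|j|\le r}\Big|\sum_{y\in F}h_j(y)\Theta'(\varphi_y)\Big|\le Cr^2. \tag{2.11}$$
Together with Lemma 2.4, this provides an integer $j$ and a set $\mathcal A\subset\mathbb R^F$ of probability at least $1/(4r+2)$. On $\mathcal A$, the configuration $n$ is unique, $t=j$, and both (2.5) and (2.11) hold.

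Consider the map $\Psi:\varphi_F\mapsto\varphi_F^*$ on $\mathcal A$. It is a translation on each of the finitely many pieces on which $n$ is constant. It is also injective. Indeed, $n^*$ is the unique minimizer of $H_{\varphi^*}$ among the configurations equal to $\zeta+\tau_j$ on $S$. It is therefore determined by $\varphi^*_F$, and (2.8) can be inverted.

By Taylor's formula, (2.11) and Lemma 2.3,
$$\sum_{y\in F}\big(\Theta(\varphi_y^*)-\Theta(\varphi_y)\big)\le Cr^2+C\big(\|h_j\|_2^2+\|\chi\|_2^2\big)\le Cr^2\qquad\text{on }\mathcal A .$$
It follows that
$$\mathbb P\big(\varphi_F\in\Psi(\mathcal A)\big)\ge\frac{e^{-Cr^2}}{4r+2}.$$

Given $\varphi_F^*\in\Psi(\mathcal A)$, the conditions (2.9) define a subset of $\mathbb R^S$ of Lebesgue measure $|I|$. On this subset, (2.5) and Lemma 2.3(1) give
$$\sum_{y\in S}|\varphi_y^*|\le Cr+\frac1E\le\frac CE.$$
Since $\Theta(w)\le C(1+w^2)$, the density of $\varphi_S$ there is at least $e^{-C/E^2}$.

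Fubini's theorem and Lemma 2.5 now show that $\mathbb P(\varepsilon_x\in I)\ge|I|e^{-C/E^2}$. This holds for at least a quarter of the sites $x\in\Lambda$, which proves the bound on $\mathcal N_L$. The bound passes to weak limits on compact intervals that avoid $0$, and this gives the last assertion. ∎

## 3. Tools from convex geometry and potential theory

We turn to the grain model. From here on, $u\ge8/3$ and constants depend only on $u$.

### 3.1. Voronoi cells

For a positive definite matrix $Q$ on $\mathbb R^\Omega$, set
$$\mathcal K(Q):=\big\{U\in\mathbb R^\Omega:\ \langle m,U\rangle\le\tfrac12\langle m,Qm\rangle\ \text{ for all }m\in\mathbb Z^\Omega\big\}.$$
The set $Q^{-1}\mathcal K(Q)$ is the Voronoi cell of $\mathbb Z^\Omega$ for the scalar product given by $Q$. Up to a null set it is a fundamental domain, so
$$\operatorname{vol}\mathcal K(Q)=\det Q. \tag{3.1}$$

The matrix $V$ is positive definite, since $W+2\,\mathrm{Id}\ge0$. The ground state $n$ is the lattice point closest to $q$, and $q$ is uniform modulo $\mathbb Z^\Omega$. Therefore $U:=V(q-n)$ is uniformly distributed on $\mathcal K(V)$. The addition and removal energies at $x$ are $u/2-U_x$ and $u/2+U_x$.

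The marginals of the uniform law on a convex body have log-concave densities [13]. Since $\mathcal K(V)$ is symmetric, $g_x$ is symmetric about $u/2$, and hence nondecreasing on $(0,u/2]$. In particular,
$$g_x(E)\ge\mathbb P\big(u/2-U_x\le E\big),\qquad0<E\le1. \tag{3.2}$$
Section 4 shows that the right-hand side is positive for every $E>0$. So $(0,u)$ is the interior of the support of $g_x$, and $g_x$ is continuous there.

### 3.2. Decomposition of the kernel into balls

Two balls of radius $R$ in $\mathbb R^3$ whose centres are at distance $D\le2R$ intersect in a set of volume $\frac\pi{12}(16R^3-12R^2D+D^3)$. Integrating in $R$ gives the formula of Fefferman and de la Llave [9]:
$$\frac1{|y-y'|}=\frac1\pi\int_0^\infty\!\!\int_{\mathbb R^3}\mathbf 1_{B(z,R)}(y)\,\mathbf 1_{B(z,R)}(y')\,\frac{dz\,dR}{R^5}.$$
A ball of radius less than $1/2$ contains at most one site. The balls of radius at least $r$ containing a given site have mass $4/(3r)$, which equals $8/3$ for $r=1/2$.

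Let $\mu$ be the measure $\pi^{-1}R^{-5}dz\,dR$ on the balls with $R\ge1/2$, together with an atom of mass $u-8/3$ at each ball $B(y,1/2)$, $y\in\Omega$. Writing $m(B):=\sum_{y\in B\cap\Omega}m_y$, we obtain
$$\langle m,Vm\rangle=\int m(B)^2\,d\mu(B),\qquad m\in\mathbb R^\Omega. \tag{3.3}$$

### 3.3. Capacity estimates

For finitely supported functions on $\mathbb Z^3$, let
$$\mathcal E(f,f'):=\sum_{\{y,y'\}}\big(f(y)-f(y')\big)\big(f'(y)-f'(y')\big),$$
where the sum is over nearest-neighbour edges. Functions are restricted to $\Omega$ when paired with $V^{-1}$.

**Lemma 3.1 (Bounds on $V^{-1}$).**

1. *If $d=3$, then $\langle f,V^{-1}f\rangle\le C\,\mathcal E(f,f)$ for every finitely supported $f$ on $\mathbb Z^3$.*
2. *If $d=2$, then $\langle\mathbf 1_B,V^{-1}\mathbf 1_B\rangle\le CR\log(2+R)$ for every ball $B$ of radius $R\ge1/2$.*

*Proof.* Spread each charge $m_y$ on the sphere of radius $1/u\le3/8$ around $y$, and let $\Phi$ be the resulting potential. Then $\langle m,Vm\rangle=\frac1{4\pi}\int|\nabla\Phi|^2$.

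Let $\tilde f$ be a Lipschitz function on $\mathbb R^3$ with finite Dirichlet integral, vanishing at infinity, and equal to $f(y)$ on $B(y,3/8)$ for each $y\in\Omega$. Then $\langle m,f\rangle=\frac1{4\pi}\int\nabla\Phi\cdot\nabla\tilde f$. By Cauchy–Schwarz,
$$\langle f,V^{-1}f\rangle=\sup_{m\ne0}\frac{\langle m,f\rangle^2}{\langle m,Vm\rangle}\le\frac1{4\pi}\int|\nabla\tilde f|^2 .$$

(1) Extend $f$ as a constant on the unit cube centred at each site, and mollify at scale $1/8$. The Dirichlet integral of the result is at most $C\mathcal E(f,f)$.

(2) Let $D\subset\mathbb R^2$ be the union of the unit squares centred at the points of $B\cap\mathbb Z^2$. Let $\eta_\ell$ be a standard planar mollifier supported in the disc of radius $\ell$. Set
$$\tilde f(\cdot,h):=\mathbf 1_D*\eta_{\ell},\qquad\ell=\ell(h):=\max(1/8,|h|/3).$$
At height $h$, the gradient is at most $C\ell^{-1}\min(1,R^2/\ell^2)$. It is supported within distance $\ell$ of $\partial D$, hence on a set of area at most $C\ell(R+\ell)$. Integration in $h$ gives the claim. ∎

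## 4. Proof of the bounds for grain arrays: Theorem 1.2

### 4.1. A smaller cell inside the Voronoi cell

Set $r:=(u+2)/E$ and $\theta:=1-1/r$. Let $\mathcal B$ be the set of balls that contain $x$ and have radius at most $r$. Define a symmetric matrix $A$ and a vector $a$ by
$$\langle m,Am\rangle:=\int_{\mathcal B}m(B)^2\,d\mu(B),\qquad\langle m,a\rangle:=\int_{\mathcal B}m(B)\,d\mu(B).$$
By (3.3), $0\le A\le V$, so $V':=V-\theta A$ is positive definite. Note also that $A_{xx}=a_x=u-4/(3r)$.

**Proposition 4.1 (Determinantal lower bound).** *We have $g_x(E)\ge\det V'/\det V$.*

*Proof.* Let $U'\in\mathcal K(V')$ and $U:=U'+\theta a/2$. For $m\in\mathbb Z^\Omega$, the numbers $m(B)$ are integers, so $m(B)\le m(B)^2$. Hence
$$\langle m,U\rangle\le\tfrac12\langle m,V'm\rangle+\tfrac\theta2\langle m,Am\rangle=\tfrac12\langle m,Vm\rangle,$$
and $U\in\mathcal K(V)$.

Taking $m=\pm\delta_x$ in the definition of $\mathcal K(V')$ gives $|U'_x|\le V'_{xx}/2$. Therefore
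$$\frac u2-U_x=\frac{V'_{xx}}2-U'_x\le V'_{xx}\le\frac{u+4/3}r\le E .$$
The event in (3.2) thus contains a translate of $\mathcal K(V')$, and we conclude by (3.1). ∎

### 4.2. Estimate of the determinant

Let $\alpha_i\in[0,1]$ be the eigenvalues of $V^{-1/2}AV^{-1/2}$. The power series of the logarithm gives $-\log(1-\theta\alpha)\le\alpha+\alpha^2\log r$ for $\alpha\in[0,1]$. By Proposition 4.1,
$$-\log g_x(E)\le\sum_i\alpha_i+\log r\,\sum_i\alpha_i^2. \tag{4.1}$$
The nonzero $\alpha_i$ are also the nonzero eigenvalues of the Gram operator $\Gamma$ on $L^2(\mathcal B,\mu)$ with kernel $\langle\mathbf 1_B,V^{-1}\mathbf 1_{B'}\rangle$.

*End of the proof of Theorem 1.2.* Suppose first that $d=2$. By Lemma 3.1(2),
$$\sum_i\alpha_i^2\le\sum_i\alpha_i=\operatorname{tr}\Gamma\le C+C\int_{1/2}^rR\log(2+R)\,\frac{dR}{R^2}\le C\log^2r .$$
The right-hand side of (4.1) is then at most $C\log^3r$, as required.

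Suppose now that $d=3$. By Lemma 3.1(1), $0\le\Gamma\le C\Gamma'$, where $\Gamma'$ is the finite rank operator with kernel $\mathcal E(\mathbf 1_B,\mathbf 1_{B'})$.

Say that a ball *cuts* an edge of $\mathbb Z^3$ if it contains exactly one of its endpoints. Let $p(e,e')$ be the $\mu$-measure of the balls of $\mathcal B$ that cut both $e$ and $e'$. The quantity $|\mathcal E(\mathbf 1_B,\mathbf 1_{B'})|$ is at most the number of edges cut by both $B$ and $B'$. By the min-max principle and Fubini's theorem,
$$\sum_i\alpha_i\le C\sum_ep(e,e),\qquad\sum_i\alpha_i^2\le C\sum_{e,e'}p(e,e')^2. \tag{4.2}$$

Choose endpoints $y$ of $e$ and $y'$ of $e'$. By symmetry, we may assume that $|y'-x|\le|y-x|$. If $B(z,R)\in\mathcal B$ cuts both edges, then
$$|y-x|\le2R+1,\qquad\big||z-y|-R\big|\le1,\qquad\big||z-y'|-R\big|\le1 .$$
For $y\ne y'$, the volume element in the coordinates $s=|z-y|$, $s'=|z-y'|$ is $2\pi ss'\,ds\,ds'/|y-y'|$. For fixed $R\ge1/2$, the admissible centres $z$ therefore fill a volume at most $CR^2/(1+|y-y'|)$. This bound is also clear when $y=y'$. Integrating against $R^{-5}dR$, we find
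$$p(e,e')\le\frac{C\,\mathbf 1_{\{|y-x|\le2r+1\}}}{(1+|y-x|)^2\,(1+|y-y'|)} .$$
The only atom of $\mu$ in $\mathcal B$ cuts just the edges at $x$, and is absorbed in the constant.

Substituting this into (4.2), and summing first over $y'$ in the second sum, we get
$$\sum_i\alpha_i\le C\!\!\sum_{|y-x|\le2r+1}\!\!(1+|y-x|)^{-2}\le Cr,\qquad\sum_i\alpha_i^2\le C\!\!\sum_{|y-x|\le2r+1}\!\!(1+|y-x|)^{-3}\le C\log r .$$
By (4.1), $-\log g_x(E)\le Cr+C\log^2r\le C/E$. ∎

## References

[1] Baranovskii, S. D., Shklovskii, B. I. and Efros, A. L. (1980). Elementary excitations in disordered systems with localized electrons. *Sov. Phys. JETP* **51** 199.

[2] Baxter, J. R. (1980). Inequalities for potentials of particle systems. *Illinois J. Math.* **24** 645–652.

[3] Chen, T., Skinner, B. and Shklovskii, B. I. (2012). Coulomb gap triptych in a periodic array of metal nanocrystals. *Phys. Rev. Lett.* **109** 126805.

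[4] Chicón, R., Ortuño, M. and Pollak, M. (1988). Hardening of the Coulomb gap by electronic polarons. *Phys. Rev. B* **37** 10520.

[5] Deza, M. and Laurent, M. (1997). *Geometry of Cuts and Metrics.* Springer, Berlin.

[6] Efros, A. L. (1976). Coulomb gap in disordered systems. *J. Phys. C* **9** 2021.

[7] Efros, A. L. and Shklovskii, B. I. (1975). Coulomb gap and low temperature conductivity of disordered systems. *J. Phys. C* **8** L49.

[8] Efros, A. L., Skinner, B. and Shklovskii, B. I. (2011). Coulomb gap in the one-particle density of states in three-dimensional systems with localized electrons. *Phys. Rev. B* **84** 064204.

[9] Fefferman, C. and de la Llave, R. (1986). Relativistic stability of matter. I. *Rev. Mat. Iberoamericana* **2** 119–213.

[10] Goethe, M. and Palassini, M. (2009). Phase diagram, correlation gap, and critical properties of the Coulomb glass. *Phys. Rev. Lett.* **103** 045702.

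[11] Möbius, A., Richter, M. and Drittler, B. (1992). Coulomb gap in two- and three-dimensional systems: Simulation results for large samples. *Phys. Rev. B* **45** 11568.

[12] Onsager, L. (1939). Electrostatic interaction of molecules. *J. Phys. Chem.* **43** 189–196.

[13] Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[14] Zhang, J. and Shklovskii, B. I. (2004). Density of states and conductivity of a granular metal or an array of quantum dots. *Phys. Rev. B* **70** 115317.
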